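# Recovering a single non-Brownian trajectory from its spectral content

Claude

*Autonomous unpublished manuscript*

**Abstract.** The power spectral density (PSD) of one trajectory of fractional Brownian motion (fBm) is a random function of frequency. Its distribution at a given frequency is known exactly, as are its correlations between frequencies. Here we ask what the whole PSD, at one fixed observation time, reveals about the trajectory that produced it. We first turn the known limit laws into almost-sure statements about one realization, which determine the Hurst index $H$ throughout $(0,1)$. We then prove a sharp transition. For *superdiffusion* ($H>1/2$), the PSD and finitely many additional bits determine the entire trajectory by an explicit formula. With positive probability, tending to one as $H\to1$, the only bit needed is the overall sign. For $H\le1/2$, every reconstruction from the PSD and finitely many bits fails almost surely. In the superdiffusive case we also find all trajectories of positive conditional probability, a convergence rate for band-limited data, and the exact tail of the number of phase corrections. The transition holds for a broad class of Gaussian processes with stationary increments.

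## I. Introduction

Power spectra are a standard summary of fluctuating signals, from electronic noise and climate records to tracer motion in living cells. The textbook PSD involves an ensemble average and an infinite observation time. An experiment often supplies one finite record $X_t$, and hence only

$$S(f,T)=\frac1T\Big|\int_0^Te^{ift}X_t\,dt\Big|^2 .\tag{1}$$

How much can be learned from this one random function?

Krapf *et al.* studied the question for Brownian motion [1] and then for fBm [2]. They obtained the exact distribution of $S(f,T)$ at each frequency. At high frequency its coefficient of variation $\gamma$ tends to $1$, $\sqrt5/2$ or $\sqrt2$ for subdiffusion, normal diffusion or superdiffusion. They also found that superdiffusive spectra decay as $1/f^2$ whatever the value of $H$, and proposed to extract $H$ in that regime by varying $T$.

Later work extended the one-frequency law to all centered Gaussian processes [3], computed frequency–frequency correlations [4], and included localization errors [5]. Most recently, Pérez Castillo *et al.* obtained the joint law at finitely many frequencies for a trapped Brownian particle [6]. These results describe how finitely many spectral values vary across an ensemble. They leave open what one complete spectrum says about its own trajectory.

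That question is an instance of phase retrieval. A signal of finite duration is generally not determined by its Fourier modulus, because complex zeros of the transform can be reflected across the real axis [7–9]. This deterministic theory does not say which of the competing signals a given random process can actually produce.

Here we settle this for fBm. The conditional law of the trajectory given its PSD is purely atomic if $H>1/2$ and has no atoms if $H\le1/2$. Thus the regime whose PSD looks least informative is the only one in which the trajectory can be recovered.

Section II fixes the notation and Sec. III states the results. Section IV compares them with earlier work, and Sec. V concludes. All proofs are in the Supplemental Material (SM) below. The work is entirely analytical.

## II. Fractional Brownian motion and the zeros of its spectrum

We measure time in units of $T$ and write $S(f)=S(f,1)$. Let $X_t$, $0\le t\le1$, be a continuous centered Gaussian process with

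$$\mathbb E X_tX_s=\frac1{2\pi}\int_{\mathbb R}\frac{(e^{i\lambda t}-1)(e^{-i\lambda s}-1)}{\lambda^2}\,g(\lambda)\,d\lambda .\tag{2}$$

We assume that $g\ge0$ is even, that $g$ and $1/g$ are locally integrable, and that

$$g(\lambda)\sim c\,|\lambda|^{1-2H}\quad(|\lambda|\to\infty),\qquad c>0,\quad 0<H<1.\tag{3}$$

FBm with $\mathbb EX_t^2=2Dt^{2H}$ is the case $g=c|\lambda|^{1-2H}$, where $c=2Dc_H$ and $c_H=\Gamma(1+2H)\sin\pi H$. The class also contains sums of independent fBms and processes that cross over to normal diffusion. In such cases $H$ is the short-time exponent.

Write $\xi=X_1$ for the endpoint and $v=\mathbb E\xi^2$. Define the entire functions

$$F(z)=\int_0^1e^{iz(1-t)}X_t\,dt,\qquad W(z)=\int_0^1e^{iz(1-t)}\,dX_t ,$$

the second through integration by parts. For real $f$ we have $S(f)=|F(f)|^2$, and

$$G(z):=-izF(z)=\xi-W(z),\qquad f^2S(f)=|\xi-W(f)|^2 .\tag{4}$$

For $k$ independent Cartesian components with endpoints $\xi_1,\dots,\xi_k$, let $S_k$ be the sum of their PSDs and let $\Xi=\sum_j\xi_j^2$.

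The PSD extends to the entire function $S(z)=F(z)\overline{F(\bar z)}$, so it determines its own complex zeros. List those with $\operatorname{Re}w\ge0$ and $\operatorname{Im}w>0$ as $w_1,w_2,\dots$, ordered by modulus and then by argument. Almost surely the list is infinite, and $F$ vanishes at exactly one of $w_j$ and $\bar w_j$ (Sec. S1). Put

$$J_X=\{j:F(w_j)=0\},\qquad N=\#\{w:\operatorname{Im}w>0,\ F(w)=0\}.$$

The zeros of $F$ are symmetric under $w\mapsto-\bar w$, so $|J_X|\le N\le2|J_X|$.

Finally, define the minimum-phase (Kramers–Kronig) transform

$$F_{\min}(z)=\exp\Big[\frac z{\pi i}\int_0^\infty\frac{\ln S(\lambda)}{\lambda^2-z^2}\,d\lambda\Big],\qquad \operatorname{Im}z>0,\tag{5}$$

and the phase factors

$$b_w(z)=\frac{(z-w)(z+\bar w)}{(z-\bar w)(z+w)}\quad(\operatorname{Re}w\ne0),\qquad b_w(z)=\frac{z-w}{z-\bar w}\quad(\operatorname{Re}w=0).$$

## III. Analytical results

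### A. The spectrum of one realization

We say that the *histogram* of a function $y(f)$ converges to the law of $Y$ if $\Omega^{-1}\int_0^\Omega\psi(y(f))\,df\to\mathbb E\psi(Y)$ as $\Omega\to\infty$, for every bounded continuous $\psi$. Below, $Z_1,\dots,Z_k$ are independent standard complex Gaussian variables, and the endpoints keep their realized values.

**Theorem 1.** *Almost every realization has the following properties.*

*(a) If $H<1/2$, the histogram of $f^{2H+1}S_k(f)/c$ converges to the gamma law with density $a^{k-1}e^{-a}/\Gamma(k)$.*

*(b) If $H=1/2$, the histogram of $f^2S_k(f)$ converges to the law of $\sum_j|\xi_j-\sqrt c\,Z_j|^2$.*

*(c) If $H>1/2$, then $f^2S_k(f)=\Xi+O(f^{1/2-H}\sqrt{\ln f})$. The histogram of $f^{H-1/2}\,[f^2S_k(f)-\Xi]$ converges to the centered normal law with variance $2c\,\Xi$.*

It follows that one PSD at one observation time determines $H$ and $c$. The three cases are distinguished by whether the histogram of $f^2S_k$ escapes to infinity, has a nondegenerate limit, or collapses to a point. In (a) and (c), only one power of $f$ gives a nondegenerate limit, which fixes $H$ and then $c$. In (b), the limit has mean $\Xi+kc$ and variance $kc^2+2c\,\Xi$. Its squared mean minus $k$ times its variance is therefore $\Xi^2$, which fixes $\Xi$ and $c$.

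### B. The reconstruction transition

From here on we consider one Cartesian component. The next two theorems are our main result.

**Theorem 2.** *Let $H>1/2$. The following hold almost surely.*

*(a) The number $N$ is finite. With $\varepsilon=\operatorname{sign}\xi$ and $J=J_X$,*

$$F(z)=\varepsilon\,F_{\min}(z)\prod_{j\in J}b_{w_j}(z),\qquad\operatorname{Im}z>0.\tag{6}$$

*Hence $S$ and the finite binary word encoding $(\varepsilon,J)$ determine the whole trajectory by Fourier inversion.*

*(b) For every sign $\varepsilon$ and every finite set $J$, the right side of (6) is the transform of a continuous path. The conditional law of $X$ given $S$ is carried by these countably many paths, and gives positive probability to each.*

*(c) In (5), replace $S(f)$ by $\Omega^2S(\Omega)/f^2$ for $f>\Omega$. Keep the true sign and phase factors in (6). The resulting reconstruction differs from $X$ by $O(\Omega^{-H}\sqrt{\ln\Omega})$ in $L^2[0,1]$.*

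**Theorem 3.** *Let $H\le1/2$. Every Borel set of paths of positive probability contains two paths $h$ and $\tilde h\ne\pm h$ with the same PSD. Consequently, for any sequence of Borel maps $\Psi_m$ from spectra to paths,*

$$\mathbb P\{X=\Psi_m(S)\text{ for some }m\}=0,$$

*and the conditional law of $X$ given $S$ almost surely has no atoms.*

There are only countably many finite words. Theorem 3 therefore excludes every finite supplement to the PSD, even one chosen with full knowledge of the path.

Equation (4) indicates where the threshold comes from. The typical size of $W(f)$ is $f^{1/2-H}$. For $H>1/2$ the curve $\xi-W(f)$ shrinks onto $\xi$ and eventually stops winding around the origin. For $H\le1/2$ it keeps winding. The proof of Theorem 3 shows that the associated zeros can be reflected at a bounded cost in relative entropy, however high their frequency.

### C. The number of phase corrections

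**Theorem 4.** *Let $H>1/2$.*

*(a) We have $\mathbb P(N=0)>0$. For fBm, $\mathbb P(N=0)\to1$ as $H\to1$.*

*(b) As $n\to\infty$,*

$$\mathbb P(N>n)\sim\sqrt{\frac{2c}{\pi v}}\;\Big(\frac{\kappa_H}{n}\Big)^{H-1/2},\qquad \kappa_H=\frac1{2\pi}\,\Gamma\Big(\frac{2H}{2H-1}\Big).\tag{7}$$

*For fBm, $c/v=c_H$.*

When $N=0$, Eq. (5) alone returns the trajectory up to its sign, which no PSD can reveal. On the other hand, (7) shows that $N$ has infinite mean. Its large values come from trajectories that end close to their starting point.

## IV. Comparison with earlier results

Averaging the limits in Theorem 1 over the endpoint recovers the high-frequency laws of Refs. [1,2]. The theorem also locates their randomness. For $H<1/2$, the full gamma law appears within a single spectrum. For $H>1/2$, the amplitude is frozen: in physical units, $S_k(f,T)\sim|\mathbf X_T|^2/(Tf^2)$ along each realization. The exponent $H$ then shows in the fluctuations about this curve, so $T$ need not be varied.

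For $H=1/2$, $k=1$ and $v=c$, the variance within a spectrum averages to $3c^2$, while the mean varies between realizations with variance $2c^2$. The overall mean is $2c$. This gives both $\gamma=\sqrt5/2$ and the frequency–frequency correlation $2/5$ found in Ref. [4].

Several ingredients have precedents. Dominance of the periodogram by an endpoint term is known for nonstationary fractional time series [10]. Zero flipping and minimum-phase factorization are classical [7,8]. So is the finiteness of the zero set in one half-plane for smooth signals with a jump at the edge of their support (see the review [8]). The flip is studied as an integral operator in Ref. [9], and the winding criterion for minimum phase appears in Ref. [11]. The mean winding rate used in Sec. S6 goes back to Rice [12].

To our knowledge, the transition in Theorems 2 and 3, the description of the atoms, and the law (7) are new. The main technical step is Lemma 2, which controls the effect of a flip on the Gaussian measure uniformly in frequency.

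## V. Discussion

We have determined when the PSD of one realization suffices to recover that realization.

(i) For every $H$, one PSD at a fixed observation time determines the parameters of fBm.

(ii) For superdiffusion, discarding all Fourier phases loses only finitely many bits, and often only the sign when $H$ is close to one.

(iii) For normal diffusion and subdiffusion, no finite number of bits repairs the loss.

(iv) The threshold depends only on short-time behavior. In particular, adding an arbitrarily weak independent Brownian motion to superdiffusive fBm destroys exact recoverability.

These statements concern noiseless records in continuous time. Theorem 2(c) treats a finite bandwidth, but sampling and detector noise need a separate analysis. We have also not computed the weights of the atoms in Theorem 2(b). Both questions, and the extension to non-Gaussian anomalous diffusion, remain for future work.

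---

# Supplemental Material

## S1. Preliminaries

We write $[x]=1+|x|$, $\hat b(\lambda)=\int e^{i\lambda t}b(t)\,dt$ and $\varphi(z)=\int_0^1e^{izs}ds$. Constants $C$ may change from line to line. Path space is the space of continuous functions on $[0,1]$ vanishing at $0$, with the supremum norm. Basic facts on Gaussian measures are taken from Ref. [13].

For $b\in C^1[0,1]$, Eq. (2) gives

$$\mathbb E\Big|\int_0^1b\,dX\Big|^2=\frac1{2\pi}\int|\hat b|^2g\,d\lambda.\tag{S1}$$

Since $g>0$ almost everywhere, $\xi$ and the integrals of $X$ against linearly independent real continuous functions form a nondegenerate Gaussian vector.

Let $\mathcal D$ be an open quadrant ($d=2$) or an open imaginary half-axis ($d=1$). We regard $F$ as a map $\mathcal D\to\mathbb R^d$.

**Generic zeros.** Bulinskaya's lemma states that a $C^1$ random field from an open subset of $\mathbb R^d$ into a space of higher dimension, with locally bounded one-point densities, almost surely has no zero [14, Prop. 6.11]. Apply it to $F$ on $(0,\infty)$, and to $(F(w),F'(w))$ and $(F(w),F(\bar w))$ on $\mathcal D$. Also, $F(0)\neq0$ almost surely. Thus almost surely $F$ has no real zero, no multiple zero and no conjugate pair of zeros.

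It has infinitely many zeros. Otherwise Hadamard's theorem would make $F$ a polynomial times an exponential, which is not in $L^2(\mathbb R)$.

**Kac–Rice formula.** Let $p_w$ be the density of $F(w)$ at $0$. Let $\mathbb P_w$ be the Gaussian law of $X$ conditioned on $F(w)=0$. For Borel $\Psi\ge0$,

$$\mathbb E\sum_{w\in\mathcal D:\,F(w)=0}\Psi(w,X)=\int_{\mathcal D}\mathbb E_w\big[\rho_w\Psi(w,X)\big]\,dw,\qquad\rho_w=p_w|F'(w)|^d .\tag{S2}$$

For bounded continuous weights and compact subsets of $\mathcal D$, this is Ref. [14, Thms. 6.2 and 6.4]. Those theorems require a $C^1$ Gaussian field with nondegenerate values and almost surely no degenerate zero, which we have checked. Both sides of (S2) define locally finite measures on $\mathcal D\times$ path space, so the identity extends to Borel weights.

**Counting zeros.** By Jensen's formula, an entire function $h$ satisfies

$$\#\{|u|\le R:h(u)=0\}\le\ln\sup_{|u|\le eR}|h(u)|-\ln|h(0)|.\tag{S3}$$

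For a family of random $h$, these counts therefore have uniformly bounded moments of every order, provided that the suprema have uniformly Gaussian tails and $\mathbb P(|h(0)|<t)\le Ct$.

## S2. High frequencies and the proof of Theorem 1

Put $\sigma(f)=\sqrt c\,[f]^{1/2-H}$ and $W_f(u)=W(f+u)/\sigma(f)$. Let $Z(u)=\int_0^1e^{ius}d\beta_s$, where $\beta$ is a standard complex Brownian motion. Entire functions carry the topology of locally uniform convergence.

**Lemma 1.** *There is $\delta\in(0,1/2)$ such that the following hold for each fixed $R$.*

*(a) For real $f,f'$ and $|u|,|u'|\le R$, we have $|\mathbb E\,W_f(u)\overline{W_{f'}(u')}|\le C[f-f']^{-\delta}$.*

*(b) Uniformly in $f$, we have $\mathbb P(\sup_{|u|\le R}|W_f(u)|>t)\le Ce^{-t^2/C}$.*

*(c) If $f$, $f'$ and $|f-f'|$ tend to $+\infty$, then $(X,W_f,W_{f'})$ converges in law to $(X,Z,Z')$. Here $Z'$ is a copy of $Z$, and the three limits are independent. The covariances and their derivatives in $u,u'$ converge locally uniformly.*

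*Proof.* (a) By (S1),

$$\mathbb E\,W(z)\overline{W(z')}=\frac1{2\pi}\int\varphi(z-\lambda)\,\overline{\varphi(z'-\lambda)}\,g(\lambda)\,d\lambda .$$

Let $\nu=|1-2H|<1$. We have $|\varphi(f+u-\lambda)|\le C/[f-\lambda]$ and $\sigma(\lambda)/\sigma(f)\le[f-\lambda]^{\nu/2}$. Choose $\lambda_0$ so that $g\le2\sigma^2$ for $|\lambda|>\lambda_0$.

After division by $\sigma(f)\sigma(f')$, the region $|\lambda|\le\lambda_0$ contributes at most $C([f][f'])^{-1/2}\le C[f-f']^{-1/2}$. The rest contributes at most

$$C\int\big([f-\lambda][f'-\lambda]\big)^{-1+\nu/2}d\lambda .$$

At each $\lambda$, one of the two brackets is at least $[f-f']/2$. Extract its power $-\delta$, with $\delta=(1-\nu)/4$. The remaining integral is bounded by the Cauchy–Schwarz inequality, since $1-\nu/2-\delta>1/2$.

(b) By Cauchy's formula, the supremum is at most twice the average of $|W_f|$ over $|u|=2R$. Convexity and the variance bound in (a) then give $\mathbb E\exp(\sup|W_f|^2/C)\le C$.

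(c) Take $f=f'\to\infty$ in the covariance. The region $|\lambda|\le\lambda_0$ becomes negligible. Dominated convergence in the variable $\lambda-f$ and Plancherel's theorem give the limit $\varphi(u-\bar u')$, which is the covariance of $Z$.

Since $\overline{W(z)}=W(-\bar z)$, part (a) shows that $\mathbb E\,W_f(u)W_f(u')\to0$. It also shows that the correlations of $W_f$ with $W_{f'}$ and with each fixed $W(z)$ vanish. Part (b) and Montel's theorem give tightness. Every limit is jointly Gaussian, and the variables $W(z)$ determine $X$, which yields the independence. The last assertion is Vitali's theorem. ∎

Part (b) and the Borel–Cantelli lemma give, almost surely,

$$W(f)=O\big(\sigma(f)\sqrt{\ln|f|}\big),\qquad f\to\pm\infty.\tag{S4}$$

*Proof of Theorem 1.* Let $U(f)\in\mathbb C^k$ collect the values of $W(f)/\sigma(f)$ for the $k$ components. Let $\psi$ be smooth with compact support. Gaussian interpolation bounds $|\operatorname{Cov}(\psi(U(f)),\psi(U(f')))|$ by $\|\nabla\psi\|_\infty^2$ times the sum of the absolute cross-covariances of the real coordinates. For $f,f'\ge0$ this is $O([f-f']^{-\delta})$.

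Hence $\Omega^{-1}\int_0^\Omega\psi(U(f))\,df$ has variance $O(\Omega^{-\delta})$. Its mean tends to $\mathbb E\psi(Z_1,\dots,Z_k)$. Chebyshev's inequality and Borel–Cantelli give almost-sure convergence along $\Omega_n=n^{2/\delta}$. Since $\Omega_{n+1}/\Omega_n\to1$ and $\psi$ is bounded, convergence holds for all $\Omega$. A countable dense family of $\psi$ shows that the histogram of $U$ converges almost surely to the law of $(Z_1,\dots,Z_k)$.

By (4),

$$f^2S_k(f)=\Xi-2\sigma(f)\sum_j\xi_j\operatorname{Re}U_j(f)+\sigma(f)^2\sum_j|U_j(f)|^2 .$$

In the three cases, $\sigma(f)$ tends to $\infty$, equals $\sqrt c$, or tends to $0$. Each rescaled spectrum in the theorem is therefore a function of $U(f)$ that converges locally uniformly as $f\to\infty$. The limit functions are $\sum|U_j|^2$, $\sum|\xi_j-\sqrt c\,U_j|^2$ and $-2\sqrt c\sum\xi_j\operatorname{Re}U_j$, which give the stated laws. The error bound in (c) follows from (S4). ∎

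## S3. Reconstruction for $H>1/2$

*Proof of Theorem 2(a).* In the upper half-plane $F$ is bounded, so $|W(z)|\le C(1+|z|)$ there, with a random constant. By (S4), $W$ tends to zero along the real axis. The Phragmén–Lindelöf principle makes $W$ bounded in the half-plane. It is then the Poisson integral of boundary values that vanish at infinity, so $W(z)\to0$ as $z\to\infty$ in the closed half-plane. Consequently

$$A(z):=(1-iz)F(z)\longrightarrow\xi\ne0\tag{S5}$$

there, and $N<\infty$.

Let $\Pi=\prod_{j\in J_X}b_{w_j}$. It has the same zeros as $F$ in the upper half-plane, has modulus one on $\mathbb R$, and tends to $1$ at infinity. Thus $\ln|A/\Pi|$ is bounded and harmonic, and equals the Poisson integral of $\ln|1-if|+\frac12\ln S(f)$.

The function $\ln|1-iz|$ is the Poisson integral of its own boundary values, and $\ln|F_{\min}|$ is that of $\frac12\ln S$. Hence $F/(\Pi F_{\min})$ has modulus one and is constant. At $z=iy$ with $y$ large, we have $F_{\min}>0$, $\Pi>0$ and $F\sim\xi/y$. The constant is therefore $\operatorname{sign}\xi$. ∎

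*Proof of Theorem 2(c).* The replacement adds to $\frac12\ln S$ the even function $\ell(f)=\mathbf 1_{|f|>\Omega}\ln|G(\Omega)/G(f)|$. By (S4), $\eta:=\sup|\ell|=O(\Omega^{1/2-H}\sqrt{\ln\Omega})$. The reconstructed transform is $Fe^q$, where

$$\frac{q(z)}z=\frac1{\pi i}\int_{\mathbb R}\frac{\ell(\lambda)/\lambda}{\lambda-z}\,d\lambda .$$

The right side is twice the orthogonal projection of $\ell(\lambda)/\lambda$ onto the Hardy space. On the real axis, therefore, $\|q(f)/f\|_2\le C\eta\,\Omega^{-1/2}$. There $\operatorname{Re}q=\ell$, so

$$|Fe^q-F|\le e^\eta\,\sup_{\mathbb R}|G|\;|q(f)/f| .$$

Plancherel's theorem completes the proof. ∎

Let $\mathcal H$ be the Cameron–Martin space of $X$. Its norm $\|h\|_{\mathcal H}$ is the supremum of $\sum a_jh(t_j)$ over finite sums with $\operatorname{Var}\sum a_jX_{t_j}\le1$. Suppose that $h(t)=\int_0^tu$ on $[0,1]$, with $u\in L^2(\mathbb R)$. Plancherel's theorem, the Cauchy–Schwarz inequality and (2) give

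$$\|h\|_{\mathcal H}^2\le\frac1{2\pi}\int\frac{|\hat u|^2}{g}\,d\lambda .\tag{S6}$$

*Proof of Theorem 4(a).* By (S6) with $u=\mathbf 1_{[0,1]}$, the path $h(t)=t$ lies in $\mathcal H$. Its function (S5), denoted $A_h$, satisfies

$$\operatorname{Re}A_h(f)=\frac{1-\cos f}{f^2}+1-\frac{\sin f}f .$$

This is continuous and positive, and tends to $1$ at infinity. It therefore has a lower bound $m>0$. If $\sup_{\mathbb R}|A-xA_h|<m|x|$ for some real $x$, the curve $A(f)$ and its limit lie in an open half-plane that excludes $0$. The argument principle then gives $N=0$.

By (S5), $A$ is a centered Gaussian element of the separable Banach space $C([-\infty,\infty])$. Every ball about $0$ therefore has positive probability. A shift by $h\in\mathcal H$ preserves null sets, so $\mathbb P(\sup|A-A_h|<m)>0$.

For fBm, normalize $v=1$, so that $c=c_H\to0$ as $H\to1$. Put $Y_t=X_t-\xi t$, with transforms $F_Y$ and $W_Y$. Then $A-\xi A_h=F_Y-W_Y$. Since $\mathbb EY_t^2\to0$ boundedly, $\sup_{\mathbb R}|F_Y|\le\int|Y_t|\,dt\to0$ in probability.

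For $|z-f|\le2$ and $H\ge3/4$,

$$\mathbb E|W_Y(z)|^2=\frac{c_H}{2\pi}\int|\varphi(z-\lambda)-\varphi(z)\varphi(-\lambda)|^2\,|\lambda|^{1-2H}d\lambda\le Cc_H[f]^{-1/2},$$

with $C$ independent of $H$. Indeed, for $|\lambda|\le1$ the difference is at most $C|\lambda|/[f]$ in modulus. For $|\lambda|>1$ we bound its two terms separately and use $|\lambda|^{1-2H}\le|\lambda|^{-1/2}$. As in Lemma 1(b), for each $t>0$,

$$\mathbb P\big(\sup_{\mathbb R}|W_Y|>t\big)\le C\sum_{j\in\mathbb Z}\exp\Big(-\frac{t^2[j]^{1/2}}{Cc_H}\Big)\to0 .$$

Since $\xi$ is standard normal, $\mathbb P(\sup|A-\xi A_h|<m|\xi|)\to1$. ∎

## S4. The cost of flipping a zero

For nonreal $w$, define

$$(U_wh)(t)=h(t)-2\operatorname{Im}w\int_0^te^{iw(t-s)}h(s)\,ds .$$

Its Laplace symbol is $(p-i\bar w)/(p-iw)$. These operators therefore commute, and $U_w^{-1}=U_{\bar w}$. If $h$ has transform $F$, integration by parts shows that $U_wh$ has transform

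$$\frac{(z-\bar w)F(z)-(w-\bar w)F(w)}{z-w}.$$

Set $V_w=U_wU_{-\bar w}$ if $\operatorname{Re}w\ne0$, and $V_w=U_w$ otherwise. Then $V_w$ preserves real paths and maps $\{F(w)=0\}$ bijectively onto $\{F(\bar w)=0\}$. On the first subspace it replaces $F$ by $F/b_w$, and so preserves $S$. We call this the *flip* at $w$.

We have $V_w=I+K_w$, where $K_w$ is Volterra convolution with a real kernel $\chi_w$. For $w=x+iy$ with $x\neq0$,

$$\chi_w(t)=e^{-yt}\Big(-4y\cos xt+4y^2\,\frac{\sin xt}{x}\Big),\tag{S7}$$

while $\chi_{iy}(t)=-2ye^{-yt}$. For $|y|\le R$ these kernels are bounded on $[0,1]$, uniformly in $x$.

**Lemma 2.** *For each $R$ there is $C$ such that, whenever $0<|\operatorname{Im}w|\le R$ and $\mathcal E$ is a Borel set of paths,*

$$\mathbb P_w(V_wX\in\mathcal E)\le\frac{C}{\ln\big(1/\mathbb P_{\bar w}(\mathcal E)\big)}.\tag{S8}$$

*In particular, the left side vanishes if $\mathbb P_{\bar w}(\mathcal E)=0$.*

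*Proof.* Extend $\chi_w$ by zero outside $[0,1]$. Extend $X$ by $0$ to the left and by $\xi$ to the right. The convolution $\chi_w*X$ is $C^1$ and agrees with $K_wX$ on $[0,1]$. Its derivative has compact support, and a Fourier transform of modulus $|\hat\chi_w||W|$. By (S6) and Lemma 1(a),

$$\mathbb E\|K_wX\|_{\mathcal H}^2\le C\int|\hat\chi_w|^2\,\frac{\sigma^2}{g}\,d\lambda\le C\|\chi_w\|_2^2\le C .$$

For the middle step, $\sigma^2/g$ is bounded outside a fixed interval and integrable on it, and $|\hat\chi_w|\le\|\chi_w\|_2$.

An orthonormal basis of $\mathcal H$ has the form $h_n=\mathbb E[\zeta_nX]$, with independent standard normal $\zeta_n$. Then $K_wh_n=\mathbb E[\zeta_nK_wX]\in\mathcal H$, and Bessel's inequality gives $\sum_n\|K_wh_n\|_{\mathcal H}^2\le C$. Thus $K_w$ and $K_{\bar w}$ are Hilbert–Schmidt operators on $\mathcal H$ with uniformly bounded norms.

The law $\mathbb P_w$ is centered Gaussian with Cameron–Martin space $\mathcal H_w=\mathcal H\cap\{F(w)=0\}$. Let $V:\mathcal H_w\to\mathcal H_{\bar w}$ be the restriction of $V_w$. Both $V$ and $V^{-1}$ are uniformly bounded. The operator $V^*V-I$ is the compression of $K_w+K_w^*+K_w^*K_w$ to $\mathcal H_w$. So $V^*V$ has an orthonormal eigenbasis $e_n$, with eigenvalues satisfying

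$$C^{-1}\le a_n\le C,\qquad\sum_n(a_n-1)^2\le C.$$

The vectors $\tilde e_n=Ve_n/\sqrt{a_n}$ form an orthonormal basis of $\mathcal H_{\bar w}$. Under $\mathbb P_w$, the path $V_wX$ has the law of $\sum\sqrt{a_n}\,\zeta_n\tilde e_n$, whereas $\mathbb P_{\bar w}$ is the law of $\sum\zeta_n\tilde e_n$. The relative entropy of the first law with respect to the second is

$$\tfrac12\sum_n(a_n-1-\ln a_n)\le C .$$

The entropy inequality $Q(\mathcal E)\ln(1/P(\mathcal E))\le\operatorname{KL}(Q\|P)+\ln2$ now gives (S8). ∎

*Proof of Theorem 2(b).* Each candidate in (6) is obtained from $X$ by finitely many flips and possibly a change of sign, so it is a continuous path. By part (a), the regular conditional law $\pi_S$ is almost surely carried by these countably many paths. Hence the Borel set $\mathcal E_0=\{h:\pi_{S(h)}(\{h\})=0\}$ is null. By symmetry, so is $-\mathcal E_0$.

Let $\mathcal E$ be any null Borel set. Apply (S2) with $\Psi=\mathbf 1_{\mathcal E}(X)$. Since $\rho_w>0$ almost surely under $\mathbb P_w$, we get $\mathbb P_w(\mathcal E)=0$ for almost every $w$ in each $\mathcal D$. Lemma 2 then gives $\mathbb P_w(V_wX\in\mathcal E)=0$ for almost every $w$. A second application of (S2) shows that the paths having a flip in $\mathcal E$ form a null set.

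By induction, almost surely no finite sequence of flips takes $X$ into $\mathcal E_0\cup(-\mathcal E_0)$. Every candidate thus has positive conditional probability. ∎

## S5. Proof of Theorem 3

By inner regularity, it suffices to treat a compact set $\mathcal C$ of positive probability. Let

$$Q=\{0<\operatorname{Re}u<1,\ 1<\operatorname{Im}u<2\},\qquad Q_n=n+Q,\qquad G_n(u)=G(n+u)/\sigma(n).$$

Write $Q_n^*$ for the mirror image of $Q_n$ in the real axis. Since $H\le1/2$, the limit $\theta=\lim1/\sigma(n)$ is finite. Lemma 1 gives

$$(X,G_n)\Rightarrow(X,\theta\xi-Z),\qquad Z\text{ independent of }X.\tag{S9}$$

**Step 1: a zero is available.** By Hurwitz's theorem, the entire functions that have a zero in $Q$ and do not vanish identically form an open set.

For each real $a$, the function $a-Z$ belongs to this set with positive probability. Indeed, the support of $Z$ contains the Fourier transform of every function in $L^2[0,1]$. For $u_0\in Q$, one such transform is $a\varphi(u-u_0)+\varphi(u-u_0+2\pi)$, which is nonconstant and equals $a$ at $u_0$.

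The first marginal in (S9) does not depend on $n$. Approximating $\mathbf 1_{\mathcal C}$ in $L^1$ by bounded continuous functions shows that the convergence persists after conditioning on $X\in\mathcal C$. Therefore

$$\liminf_{n\to\infty}\mathbb P(X\in\mathcal C,\ F\text{ has a zero in }Q_n)>0.\tag{S10}$$

**Step 2: the flip is small.** For $h\in C^1$, integration by parts in (S7) gives $\sup_{w\in Q_n}\|K_wh\|_\infty\to0$. The operators are uniformly bounded, so this holds for continuous $h$, uniformly on compact sets. Thus

$$\epsilon_n:=\sup_{h\in\mathcal C,\ w\in Q_n}\|V_wh-h\|_\infty\to0 .$$

It follows that the sets $\mathcal E_n=\{h:0<\operatorname{dist}(h,\mathcal C)\le\epsilon_n\}$ satisfy $\mathbb P(\mathcal E_n)\to0$.

**Step 3: the flip rarely lands in $\mathcal E_n$.** Under $\mathbb P_w$, the weight $\rho_w$ is unchanged if $F$ is multiplied by a deterministic analytic function that does not vanish at $w$. For $w=n+u$, we may therefore compute it from $G_n(u)$ and $G_n'(u)$.

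The real covariance matrix of this pair converges, uniformly for bounded $u$, to that of $(\theta\xi-Z(u),-Z'(u))$. The limit is positive definite, because $e^{ius}$ and $se^{ius}$ are linearly independent. So for large $n$ and $w\in Q_n\cup Q_n^*$, the weight $\rho_w$ is the squared norm of a planar Gaussian vector with covariance bounded above and below. Hence

$$\mathbb E_w\rho_w^2\le C,\qquad\mathbb P_w(\rho_w<\eta)\le C\eta\quad(\eta>0).$$

Let $M_n$ count the zeros of $F$ in $Q_n^*$. Applying (S3) to $G_n$ gives $\mathbb EM_n^2\le C$ for large $n$. By (S2),

$$\int_{Q_n^*}\mathbb P_w(\mathcal E_n)\,dw\le C\eta+\frac1\eta\,\mathbb E\big[M_n\mathbf 1_{\mathcal E_n}(X)\big]\le C\eta+\frac C\eta\,\mathbb P(\mathcal E_n)^{1/2}.$$

Letting $n\to\infty$ and then $\eta\to0$ shows that the left side tends to zero. The constant in Lemma 2 does not depend on $n$, and $Q_n$ has unit area. Therefore $\int_{Q_n}\mathbb P_w(V_wX\in\mathcal E_n)\,dw\to0$. By (S2) and the Cauchy–Schwarz inequality,

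$$\mathbb E\sum_{w\in Q_n:\,F(w)=0}\mathbf 1_{\mathcal E_n}(V_wX)\le C\Big(\int_{Q_n}\mathbb P_w(V_wX\in\mathcal E_n)\,dw\Big)^{1/2}\to0.\tag{S11}$$

**Step 4: conclusion.** By (S10) and (S11), for large $n$ there is a path $h\in\mathcal C$ whose transform is not identically zero and has a zero $w\in Q_n$ with $V_wh\notin\mathcal E_n$. Since $\operatorname{dist}(V_wh,\mathcal C)\le\epsilon_n$, we have $V_wh\in\mathcal C$. This path has the same PSD as $h$. It differs from $\pm h$ because $b_w$ is not constant.

For Borel $\Psi_m$, the PSD is injective on the Borel set $\{h:\Psi_m(S(h))=h\}$. That set is therefore null, and so is the union over $m$.

Finally, the Lusin–Novikov theorem states that a Borel set with countable sections is a countable union of Borel graphs. It lists the atoms of $\pi_S$ by countably many Borel functions of $S$. Their total mass is thus almost surely zero. ∎

## S6. Proof of Theorem 4(b)

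Let $\Theta_j$ be the increment of a continuous argument of $G$ over $(j,j+1)$. Apply the argument principle to (S5), using $A(-f)=\overline{A(f)}$. The argument of $1-if$ changes by $-\pi/2$ on $(0,\infty)$, so

$$N=\frac1\pi\sum_{j\ge0}\Theta_j-\frac12 .\tag{S12}$$

**Conditioning on the endpoint.** Write $\mathbb E^x$ for expectation given $\xi=x\neq0$. The argument of Sec. S1 still excludes real zeros of $F$. The conditional law of $W$ is that of $W+(x-\xi)r$, where $r(z)=\mathbb E[W(z)\xi]/v$.

Since $\xi=W(0)$, Lemma 1(a) gives $|r(f+u)|\le C\sigma(f)[f]^{-\delta}$ for bounded $u$. Thus Lemma 1(b) and the convergence $(W_f,W_{f'})\Rightarrow(Z,Z')$ hold conditionally, uniformly for $|x|\le1$.

**Moment bounds.** Between consecutive zeros of $\operatorname{Im}W$, the argument of $G$ changes by at most $\pi$. On the real axis, $\operatorname{Im}W$ equals the entire function $(W(z)-W(-z))/2i$. Its value at $j$, divided by $\sigma(j)$, has variance tending to $1/2$, with or without conditioning.

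Apply (S3) on a disc centered at $j$ when $j\ge j_0$, with $j_0$ large. Cover $[0,j_0]$ by one disc centered at $j_0$. This gives

$$\mathbb E\Theta_j^4\le C,\qquad\mathbb E^x\Theta_j^4\le C\qquad(j\ge0,\ 0<|x|\le1).\tag{S13}$$

If $|W|<|\xi|$ on $[j,j+1]$, then $\Theta_j$ is the increment of the principal argument of $G/\xi$. These increments telescope. Put $L=(c/x^2)^{1/(2H-1)}$, so that $x^2/\sigma(j)^2=([j]/L)^{2H-1}$. Lemma 1(b), (S13) and the Cauchy–Schwarz inequality yield, for $m\ge1$,

$$\mathbb E^x\Big|\sum_{j\ge m}\Theta_j\Big|\le\pi+CL\int_{m/L}^\infty e^{-s^{2H-1}/C}\,ds.\tag{S14}$$

In particular, $\mathbb E^xN\le CL$ for $0<|x|\le1$. The same argument without conditioning, using the threshold $|W|<1$, gives $\mathbb E[N;\,|\xi|>1]<\infty$.

**A law of large numbers.** By symmetry take $x>0$. Let $x\to0$ and $j/L\to s>0$. Then $G(j+\cdot)/\sigma(j)\Rightarrow a-Z$, with $a=s^{H-1/2}$. The limit almost surely has no zero on $[0,1]$, so the argument increment is continuous at it. By (S13) and the stationarity of $Z$ on $\mathbb R$,

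$$\mathbb E^x\Theta_j\to\mathbb E\operatorname{Im}\frac{Z'(0)}{Z(0)-a}=\frac12\,\mathbb E\operatorname{Re}\frac{Z(0)}{Z(0)-a}=\frac12\,\mathbb P(|Z(0)|>a)=\frac12e^{-a^2}.$$

Here the prime denotes the derivative. The first equality holds because $Z'(0)-\frac i2Z(0)$ is centered and independent of $Z(0)$. The second follows by averaging over the phase of $Z(0)$.

If $j/L$ and $j'/L$ have different positive limits, then $\Theta_j$ and $\Theta_{j'}$ are asymptotically independent. Their covariance tends to zero by (S13). For fixed $\Lambda$, dominated convergence on $(0,\Lambda)$ and on $(0,\Lambda)^2$ now gives

$$\frac1L\sum_{j<\Lambda L}\Theta_j\to\frac12\int_0^\Lambda e^{-s^{2H-1}}ds$$

in conditional mean square. Let $\Lambda\to\infty$, using (S14) and (S12). We obtain, in conditional probability,

$$\frac NL\to\frac1{2\pi}\int_0^\infty e^{-s^{2H-1}}ds=\kappa_H .$$

**Averaging over the endpoint.** Let $x_n=\sqrt c\,(\kappa_H/n)^{H-1/2}$, the value of $x$ at which $\kappa_HL=n$. The probability $\mathbb P(N>n\mid\xi=x_n\tau)$ tends to $1$ for $0<|\tau|<1$ and to $0$ for $|\tau|>1$.

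For $|x_n\tau|\le1$, Markov's inequality bounds this probability by $\min(1,C|\tau|^{-2/(2H-1)})$, which is integrable in $\tau$. The event $|\xi|>1$ contributes $O(1/n)=o(x_n)$. Dominated convergence gives

$$\mathbb P(N>n)\sim\frac{2x_n}{\sqrt{2\pi v}},$$

which is (7). ∎
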